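# A short proof of the Nier–Sang–White theorem on Bismut's hypoelliptic Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nier, Sang and White compared the low-lying spectrum and the semigroup of Bismut's hypoelliptic Laplacian with those of the Witten Laplacian, uniformly at high friction and low temperature. We give an elementary proof of their theorem, with better error terms. Two energy estimates show that the two semigroups are close in operator norm at one fixed time. The theorem then follows from a Neumann series and finite-dimensional Hodge theory. We use no hypoellipticity, pseudodifferential calculus or Grushin problem.

## 1. Introduction

### 1.1. Setting

Let $(Q,g)$ be a closed Riemannian manifold of dimension $n$. Let $V\in C^\infty(Q;\mathbb R)$, $X=T^*Q$, $b>0$ and $0<h\le1$. Forms on $X$ take values in the pull-back of a flat complex line bundle $F$, either the trivial bundle or the orientation bundle $o(Q)$. Let $\mathcal S$ be the space of smooth forms on $X$ that decay rapidly in the fibres with all derivatives.

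A local orthonormal frame $(e_i)$ of $TQ$ gives fibre coordinates $p_i$, horizontal lifts $f_i$ for the Levi-Civita connection, and vertical fields $\hat f^i=\partial_{p_i}$. The dual coframe is $(f^i,\hat f_i)$. Declaring it orthonormal defines the $L^2$ product $\langle\cdot,\cdot\rangle$, antilinear in the first variable. Let $J$ be the pull-back by $p\mapsto-p$, a unitary involution. Put
$$[u,v]=\langle u,Jv\rangle,\qquad A^\dagger=JA^*J .$$

Let $\mu=\sum_i\hat f_i\wedge\iota_{f_i}$. Let $K_b$ replace each coefficient $u(q,p)$ of a form, in the coframe above, by $b^{n/2}u(q,bp)$. With $\varphi_\pm=\pm|p|^2/2+V/h$, Bismut's hypoelliptic Laplacian [B, BL] is
$$B_\pm=\tfrac12(\delta_\pm\delta_\pm^\dagger+\delta_\pm^\dagger\delta_\pm),\qquad
\delta_\pm=e^{-\mu}e^{-\varphi_\pm}K_b\,d^X K_b^{-1}e^{\varphi_\pm}e^{\mu}. \tag{1}$$
This is the operator $B_{\pm,b,V/h}$ of [NSW]. Its spectrum is that of its closure from $\mathcal S$ in $L^2$.

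On $Q$, put $d_{V,h}=hd+dV\wedge$. Let $L_\pm=\frac12(d_{V,h}+d_{V,h}^*)^2$ be half the Witten Laplacian, with coefficients in $F$ for the sign $+$ and in $F\otimes o(Q)$ for the sign $-$.

The Sobolev spaces $\mathcal W^s=\tilde{\mathcal W}^{0,s}_h$ of [NSW] are defined as follows. Fix $C_g\ge1$, a finite partition $\sum\theta_j^2=1$ on $Q$, and an orthonormal frame near each $\operatorname{supp}\theta_j$. Set
$$\mathcal O=\tfrac12(-\Delta_p+|p|^2),\qquad
W=\sum_j\theta_j\Big(C_g+h^2\sum_if_i^*f_i+C_g\mathcal O^2\Big)\theta_j,\qquad \|u\|_s=\|W^{s/2}u\|.$$
The $j$-th term of $W$ acts coefficientwise in the $j$-th frame.

### 1.2. The theorem

Fix a sign, and suppose that for some $\varrho\in(0,1]$
$$\operatorname{Spec}L_\pm\subset[0,\varrho/2]\cup[4\varrho,\infty). \tag{2}$$
Let $\tilde\lambda_j^{(\ell)}$, $1\le j\le N^{(\ell)}$, be the eigenvalues of $L_\pm$ in $[0,\varrho]$ in degree $\ell$, in increasing order and with multiplicity. Thus $N^{(\ell)}=0$ unless $0\le\ell\le n$. Put
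$$\ell_+=\ell,\qquad \ell_-=\ell-n,\qquad \eta=\frac b{h\varrho}.$$

**Theorem 1.** *There are constants $C_s\ge1$ $(s\in\mathbb R)$, independent of $b,h,\varrho$, such that (2) implies the following.*

**(a)** *If $C_0\eta\le1$, the spectrum of $B_\pm$ in $\{\operatorname{Re}z<2\varrho/h^2\}$ lies in $[0,\varrho/h^2)$. In degree $\ell$, the corresponding spectral subspace has dimension $N^{(\ell_\pm)}$, and $B_\pm$ is diagonalizable on it. Moreover, $B_-$ in degree $\ell$ for the potential $V$ is unitarily equivalent to $B_+$ in degree $2n-\ell$ for $-V$.*

**(b)** *If $C_0\eta\le1$, these eigenvalues $\lambda_j^{(\ell)}$, in increasing order, satisfy*
$$(1+C_0\eta)^{-1}\tilde\lambda_j^{(\ell_\pm)}\le h^2\lambda_j^{(\ell)}\le(1+C_0\eta)\tilde\lambda_j^{(\ell_\pm)}.$$

**(c)** *There are a basis of corresponding eigenvectors $u_j^{(\ell)}$ and an $L^2$-dual family $v_j^{(\ell)}$ such that, if $C_s\eta\le1$, then for all $t\ge0$*
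$$\Big\|e^{-tB_\pm}-\sum_{\ell,j}e^{-t\lambda_j^{(\ell)}}|u_j^{(\ell)}\rangle\langle v_j^{(\ell)}|\Big\|_{\mathcal L(\mathcal W^s)}\le C_se^{-2\varrho t/h^2},
\qquad \|u_j^{(\ell)}\|_s=\|v_j^{(\ell)}\|_s\le C_s.$$

### 1.3. Previous results and what is new

Bismut and Lebeau [BL] proved spectral convergence to the base Laplacian as $b\to0$ with $h$ fixed. Hérau, Hitrik and Sjöstrand [HHS] treated scalar Euclidean operators with Morse potentials in the regime $b\sim\sqrt h$. Shen [S] treated forms in that regime, for Morse potentials and adapted metrics.

For general potentials, the best result I know is the main theorem of Nier, Sang and White [NSW, Theorem 1.2.3]. For $V$ with finitely many critical values and a gap (2), it gives:

- statement (a) in $\{\operatorname{Re}z\le\varrho/h^2\}$;
- statement (b) with the factor $1+C_0A^{-1/2}$, when $A\ge C_0$ and $C_0A^4\eta\le1$;
- statement (c) with the remainder bound $b^{-2}(h^2+t^{-1})e^{-\varrho t/h^2}$.

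Theorem 1 contains all three. In (b) one has $C_0\eta\le A^{-4}$, and in (c) one has $C_s\le h/b\le h^2/b^2$.

The change $V\mapsto-V$ in the duality is implicit in the statement of [NSW] and explicit in its proof. It is necessary: for a Morse function, degree $0$ counts minima and degree $2n$ counts maxima. Allowing both choices of $F$ covers either convention for the orientation twist.

To my knowledge, the eighty-page paper [NSW] contains the only earlier proof. It adapts the Grushin method of Ren and Tao [RT], and relies on the maximal subelliptic estimates and pseudodifferential calculus of [NSW2].

The new point here is to replace that analysis by one elementary semigroup estimate, Theorem 2 below. This also improves the result:

- The relative error in (b) drops from $O(\eta^{1/8})$ to $O(\eta)$.
- The remainder bound in (c) no longer blows up as $b\to0$ or $t\to0$.
- Nothing is assumed about $V$ beyond smoothness and (2).

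Besides textbook analysis, the only input is Bismut's algebraic Weitzenböck formula, which is also the starting point of [NSW].

Several ideas are borrowed. Estimating a relaxation error in a norm one derivative weaker is in the spirit of Junca and Rascle [JR]. The time average in §5 is familiar from proofs of the Gearhart–Prüss theorem. The finite-dimensional step in §6 streamlines [NSW, §5], which uses the form $[\cdot,\cdot]$ as in [HHS] and singular values as in [HKN].

Throughout, $\lesssim$, $\simeq$ and $O(\cdot)$ hide constants that may depend on the Sobolev index, but not on $b,h,\varrho$.

## 2. Bismut's formula and the key estimate

Until the last step of §6 we take the sign $+$, and write
$$\varepsilon=b/h,\qquad P=h^2B_+,\qquad \delta=h\delta_+,\qquad L=L_+.$$
By (1), $\delta^2=0$, $2P=\delta\delta^\dagger+\delta^\dagger\delta$ and $P^\dagger=P$ on $\mathcal S$. The Weitzenböck formula [BL, (2.3.12)–(2.3.13)] reads
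$$P=\varepsilon^{-2}\alpha+\varepsilon^{-1}\beta+\gamma,$$
where
$$\alpha=\mathcal O-\tfrac n2+\sum_i\hat f_i\wedge\iota_{\hat f^i},\qquad
\beta=\sum_i\big(-hp_i\nabla_{f_i}+(e_iV)\partial_{p_i}\big),$$
$$\gamma=\sum\big(h\operatorname{Hess}V(e_i,e_j)-h^2\langle R(p,e_i)p,e_j\rangle\big)a^ic_j-\frac{h^2}4\sum\langle R(e_i,e_j)e_k,e_l\rangle a^ia^jc_kc_l .$$
Here $\nabla$ is the pulled-back Levi-Civita connection, $R$ is the curvature of $Q$, $a^i=(f^i-\hat f_i)\wedge$ and $c_j=\iota_{f_j+\hat f^j}$.

Define an isometry from forms on $Q$ to forms on $X$ by
$$U\phi=\pi^{-n/4}e^{-|p|^2/2}\phi,$$
with $\phi$ pulled back to $X$. The operator $\alpha$ has spectrum $\mathbb N=\{0,1,\dots\}$ and kernel $\operatorname{Ran}U$. Write $\pi_0=UU^*$ and $u^\perp=u-\pi_0u$. We shall use
$$\beta^*=-\beta,\qquad \alpha\beta U=\beta U,\qquad U^*\beta U=0,\qquad U^*(\gamma-\beta^2)U=L. \tag{3}$$

These identities are due to Bismut [B] and are quickly checked. The first holds because the geodesic flow preserves volume and $\nabla$ is unitary. The next two follow from
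$$\beta U\phi=-\sum_i p_i\,U(h\nabla_{e_i}+e_iV)\phi.$$
Since the Gaussian average of $p_ip_j$ is $\delta_{ij}/2$, this formula also gives
$$-U^*\beta^2U=\tfrac12\big(h^2\nabla^*\nabla+|dV|^2-h\operatorname{tr}\operatorname{Hess}V\big).$$
One obtains $U^*\gamma U$ from $\gamma$ by deleting the hatted terms and averaging in $p$. The sum of the two is the classical Weitzenböck formula for $L$.

The key estimate needs no spectral gap.

**Theorem 2.** *There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, $h\in(0,1]$ and every $s\in\mathbb R$,*
$$\|e^{-P}-Ue^{-L}U^*\|_{\mathcal L(\mathcal W^s)}\lesssim\varepsilon .$$

## 3. The Sobolev norms

In a chart of $Q$ with an orthonormal frame, forms on $X$ are vector-valued functions of $(q,p)$, and the measure is $d\mathrm{vol}(q)\,dp$. The difference $\nabla_{f_i}-f_i$ is a matrix function of $q$, and
$$f_i=e_i+\sum_{j,k}\omega_{ijk}(q)\,p_j\partial_{p_k},\qquad\omega_{ijk}=-\omega_{ikj}. \tag{4}$$
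Hence $W$ commutes with $\mathcal O$, $\alpha$, $\pi_0$ and $J$.

Each eigenspace of $\mathcal O$ is the $L^2$ space of a finite-rank bundle over $Q$, on which $W$ is symmetric and elliptic. So $W\ge1$ has an orthonormal eigenbasis contained in $\mathcal S$. This defines $W^{s/2}$ and shows that $\mathcal S$ is dense in each $\mathcal W^s$. On $Q$ we use the norms $|\phi|_s=\|(1+L)^{s/2}\phi\|$, with inner products $(\cdot,\cdot)_s$.

Give $p_i$ and $\partial_{p_i}$ the weight $\frac12$, and $h\partial_{q^i}$ the weight $1$. Let $\mathcal D^m$ consist of the operators that are locally sums of monomials of weight at most $m$, with matrix coefficients $a(q;h)$ bounded in $C^\infty$ uniformly in $h$. For example,
$$W\in\mathcal D^2,\qquad\beta\in\mathcal D^{3/2},\qquad\gamma\in\mathcal D^1.$$
These classes do not depend on the charts or frames, are stable under adjoints, and satisfy $\mathcal D^m\mathcal D^{m'}\subset\mathcal D^{m+m'}$. We need two more rules.

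- **(D1)** For $k\in\mathbb N$ and $m\in\{\frac12,1\}$, every element of $\mathcal D^{m+k}$ is a finite sum of elements of $\mathcal D^m\mathcal D^k$. To see this, use a partition of unity and split each monomial.
- **(D2)** $[W,\mathcal D^m]\subset\mathcal D^{m+1}$. Indeed, each term of $W$ is scalar in its own frame, and the commutators $[\partial_p,p]$ and $[h\partial_q,a]$ lower the weight by one.

**Lemma 3.** *Let $m\in\mathbb N$ and $s\in\mathbb R$.*

1. *If $A\in\mathcal D^m$, then $\|Au\|_{s-m}\lesssim\|u\|_s$.*
2. *If $A\in\mathcal D^{m+1/2}$, then $|\langle v,Au\rangle|\lesssim\|\mathcal O^{1/2}v\|\,\|u\|_m$.*
3. *If $A\in\bigcup_k\mathcal D^k$ contains at most $m$ derivatives in $q$, then $\|AU\phi\|_{s-m}\lesssim|\phi|_s$ and $|U^*Au|_{s-m}\lesssim\|u\|_s$.*

*Moreover $\bigcap_s\mathcal W^s=\mathcal S$.*

*Proof.* Let $N_k(u)$ be the sum of the $L^2$ norms of $M(\chi u)$. Here $M$ runs over the monomials of weight at most $k$, and $\chi$ over a fixed finite partition of unity subordinate to charts of $Q$. Define $N_k(\phi)$ on $Q$ likewise, using monomials in $h\partial_q$ only. We claim that
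$$N_k(u)\simeq\|u\|_k,\qquad N_k(\phi)\simeq|\phi|_k\qquad(k\in\mathbb N). \tag{5}$$

The case $k=0$ is clear. Next,
$$\|u\|_1^2=C_g\|u\|^2+C_g\|\mathcal Ou\|^2+\sum_{i,j}\|hf_i(\theta_ju)\|^2 .$$
By Hermite expansion, $\mathcal O$ controls all monomials of degree at most two in $(p,\partial_p)$. Then (4) gives control of $h\partial_q$, which proves the case $k=1$.

Since $\|u\|_{2k}=\|W^ku\|$ and $\|u\|_{2k+1}=\|W^ku\|_1$, we get $\|u\|_k\lesssim N_k(u)$ for every $k$. Suppose the converse holds up to some $k\ge1$. For $A\in\mathcal D^k$,
$$\|Au\|_1^2=\langle Au,AWu\rangle+\langle Au,[W,A]u\rangle
\lesssim N_{k+1}(u)\big(N_{k-1}(Wu)+N_k(u)\big)\lesssim N_{k+1}(u)\|u\|_{k+1}.$$
In the first term we used (D1) to move a factor in $\mathcal D^1$ to the left. In the second we used (D2). By (D1) and the case $k=1$, $N_{k+1}(u)^2$ is controlled by finitely many such $\|Au\|_1^2$. This closes the induction.

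The same argument applies on $Q$ with $1+L$ in place of $W$, because $L\ge0$ and $2L-h^2\nabla^*\nabla$ is an endomorphism bounded in $C^\infty$. This proves (5). Sobolev embedding then gives $\bigcap_s\mathcal W^s=\mathcal S$.

For $s-m\in\mathbb N$, part 1 follows from (5). So does part 3, because locally $AU$ and $U^*A$ are finite sums of operators
$$\phi\mapsto\psi(p)\,a(q;h)(h\partial_q)^\kappa\phi
\quad\text{and}\quad
u\mapsto a(q;h)(h\partial_q)^\kappa\!\int\psi(p)u\,dp,$$
with $\psi$ a Schwartz function and $|\kappa|\le m$. Taking adjoints gives parts 1 and 3 for $s\in-\mathbb N$. Interpolation in Hilbert scales, which loses no constant, gives all real $s$.

Finally, part 2 follows from (D1), part 1, and the bound $\|A'v\|\lesssim\|\mathcal O^{1/2}v\|$ for $A'\in\mathcal D^{1/2}$. ∎

## 4. The first energy estimate

**Lemma 4.** *There are $\varepsilon_0>0$ and constants $c_s$ such that, for $\varepsilon\le\varepsilon_0$, $s\in2\mathbb Z$ and $u\in\mathcal S$,*
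$$\operatorname{Re}\langle u,Pu\rangle_s\ge\frac1{2\varepsilon^2}\|u^\perp\|_s^2-c_s\|u\|_s^2 .$$

*Proof.* First let $s=2k\ge0$. Put $v=W^ku$ and $D=\|\alpha^{1/2}v\|$. Then $\|u^\perp\|_s=\|v^\perp\|\le D$ and $\|\mathcal O^{1/2}v^\perp\|\lesssim D$. By (D2), the commutators satisfy
$$G=[W^k,\beta]\in\mathcal D^{s+1/2},\qquad G'=[W^k,\gamma]\in\mathcal D^s.$$
Since $\beta$ is skew,
$$\operatorname{Re}\langle u,Pu\rangle_s=\varepsilon^{-2}D^2+\operatorname{Re}\big(\langle v,\gamma v\rangle+\langle v,G'u\rangle+\varepsilon^{-1}\langle v,Gu\rangle\big).$$

The pointwise bound $|\gamma|\lesssim1+|p|^2$ gives $|\langle v,\gamma v\rangle|\le c(D^2+\|v\|^2)$, with $c$ independent of $s$. Choose $\varepsilon_0\le1$ with $c\varepsilon_0^2\le\frac14$. Lemma 3(1) gives $|\langle v,G'u\rangle|\lesssim\|v\|^2$. Finally, $\pi_0G\pi_0=0$ by (3), so Lemma 3(2) gives
$$|\langle v,Gu\rangle|\le|\langle v^\perp,Gu\rangle|+|\langle\pi_0v,Gu^\perp\rangle|\lesssim D\|v\|.$$
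Hence $\varepsilon^{-1}|\langle v,Gu\rangle|\le\frac14\varepsilon^{-2}D^2+O(\|v\|^2)$, and the estimate follows.

For $s<0$, put $\tilde u=JW^su$. Since $P^\dagger=P$, we have $\langle u,Pu\rangle_s=\langle P\tilde u,\tilde u\rangle_{-s}$. Also $\|\tilde u\|_{-s}=\|u\|_s$ and $\|\tilde u^\perp\|_{-s}=\|u^\perp\|_s$. So this case reduces to the previous one. ∎

From now on $\varepsilon\le\varepsilon_0$.

**Lemma 5.** *The closure of $-P$ generates a strongly continuous semigroup $S(t)=e^{-tP}$ on $L^2$. It preserves $\mathcal S$ and the degree, commutes with $\delta$ and $\delta^\dagger$ on $\mathcal S$, and satisfies $S(t)^\dagger=S(t)$. For $f\in\mathcal S$ and $s\in2\mathbb Z$, the orbit $u(t)=S(t)f$ is $C^1$ in $\mathcal W^s$, and*
$$\sup_{0\le t\le1}\|u(t)\|_s^2+\varepsilon^{-2}\int_0^1\|u^\perp(t)\|_s^2\,dt\lesssim\|f\|_s^2. \tag{6}$$

*Proof.* Let $s\in2\mathbb Z$ and let $\lambda$ be large. Since $P^*=JPJ$, Lemma 4 gives
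$$\|w\|_{-s-2}\le\|(P^*+\lambda)w\|_{-s-2}\qquad(w\in\mathcal S).$$
By Hahn–Banach, $(P+\lambda)u=f$ has a solution $u\in\mathcal W^{s+2}$ for every $f\in\mathcal S$. As $P:\mathcal W^{s+2}\to\mathcal W^s$ is continuous, $(P+\lambda)\mathcal S$ is dense in $\mathcal W^s$.

Lemma 4 and the Lumer–Phillips theorem now give a semigroup on each $\mathcal W^s$. These semigroups are restrictions of one another, because their resolvents agree on $(P+\lambda)\mathcal S$. So they preserve $\mathcal S=\bigcap_s\mathcal W^s$, and orbits in $\mathcal S$ are $C^1$ in every $\mathcal W^s$.

To obtain the symmetry, differentiate $[S(t-\tau)f,S(\tau)f']$ in $\tau$. To obtain the commutations, differentiate $S(t-\tau)AS(\tau)f$, where $A$ is $\delta$, $\delta^\dagger$ or the degree operator. Finally, Lemma 4 gives
$$\frac d{dt}\|u\|_s^2+\varepsilon^{-2}\|u^\perp\|_s^2\le2c_s\|u\|_s^2,$$
and Gronwall's lemma yields (6). ∎

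## 5. Proof of Theorem 2

Put $S_0(t)=Ue^{-tL}U^*$. By interpolation it suffices to treat $s\in2\mathbb Z$.

**Step 1: a mean-square estimate.** We show that, for $f\in\mathcal S$,
$$\int_0^1\|S(t)f-S_0(t)f\|_s^2\,dt\lesssim\varepsilon^2\|f\|_s^2. \tag{7}$$
Normalize $\|f\|_s=1$, and put
$$u=S(t)f,\qquad x=U^*u,\qquad y=-\varepsilon U^*\beta u=-\varepsilon U^*\beta u^\perp .$$
We have $U^*\alpha=0$ and, by (3), $U^*\beta\alpha=U^*\beta$. So the equation $u'=-Pu$ gives
$$x'=\varepsilon^{-2}y-U^*\gamma u,\qquad
y'=-\varepsilon^{-2}y+U^*\beta^2u+\varepsilon U^*\beta\gamma u .$$
The singular terms cancel in the sum. By the last identity in (3), the error $w=x-e^{-tL}x(0)$ satisfies
$$w'+y'+Lw=r,\qquad w(0)=0,\qquad r=U^*(\beta^2-\gamma)u^\perp+\varepsilon U^*\beta\gamma u. \tag{8}$$

Lemma 3(3) gives
$$|y|_{s-1}\lesssim\varepsilon\|u^\perp\|_s,\qquad
|r|_{s-2}\lesssim\|u^\perp\|_s+\varepsilon\|u\|_s,\qquad
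|x'|_{s-1}\lesssim\varepsilon^{-1}\|u^\perp\|_s+\|u\|_s .$$
The spectral theorem gives $\int_0^\infty|Le^{-tL}x(0)|_{s-1}^2\,dt\le\frac12|x(0)|_s^2\lesssim1$. With (6), these bounds yield
$$\sup_{[0,1]}|y|_{s-1}\lesssim\varepsilon,\quad
\int_0^1|y|_{s-1}^2\lesssim\varepsilon^4,\quad
\int_0^1|r|_{s-2}^2\lesssim\varepsilon^2,\quad
\int_0^1|w'|_{s-1}^2\lesssim1. \tag{9}$$

Pair (8) with $w$ in $(\cdot,\cdot)_{s-1}$, and integrate the term $y'$ by parts in time. Since $(w,Lw)_{s-1}=|w|_s^2-|w|_{s-1}^2$, we obtain
$$\tfrac12|w(t)|_{s-1}^2+\int_0^t|w|_s^2
=\int_0^t|w|_{s-1}^2+\operatorname{Re}\Big(-(w(t),y(t))_{s-1}+\int_0^t(w',y)_{s-1}+\int_0^t(w,r)_{s-1}\Big).$$
Use (9) and $|(w,r)_{s-1}|\le|w|_s|r|_{s-2}$. For $t\le1$, the last three terms are bounded respectively by
$$\tfrac14|w(t)|_{s-1}^2+O(\varepsilon^2),\qquad O(\varepsilon^2),\qquad\tfrac12\int_0^t|w|_s^2+O(\varepsilon^2).$$
Gronwall's lemma gives $\int_0^1|w|_s^2\lesssim\varepsilon^2$. Since $S(t)f-S_0(t)f=u^\perp+Uw$, this and (6) prove (7).

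**Step 2: from the mean to a fixed time.** Both $S$ and $S_0$ satisfy the semigroup law. Both are symmetric for $[\cdot,\cdot]$; for $S_0$ this holds because $JU=U$. Hence, for $f,f'\in\mathcal S$ and every $t\in[0,1]$,
$$[(S-S_0)(1)f,f']=[(S-S_0)(t)f,\,S(1-t)f']+[S_0(t)f,\,(S-S_0)(1-t)f'] .$$
Integrate over $t\in[0,1]$. Apply Cauchy–Schwarz, then (6) and (7) with the indices $s$ and $-s$. This gives
$$\big|[(S-S_0)(1)f,f']\big|\lesssim\varepsilon\|f\|_s\|f'\|_{-s},$$
which is Theorem 2. ∎

## 6. Proof of Theorem 1

We take $\eta$ small enough for the estimates below to hold with the indices $0$ and $2$ and, in part (c), with the given index $s$. Note that $\varepsilon=\eta\varrho\le\eta$.

**Step 1: the spectral projection.** Put
$$T=S(1),\qquad T_0=S_0(1),\qquad E_0=\operatorname{Ran}1_{[0,\varrho]}(L),\qquad \Pi_0=U1_{[0,\varrho]}(L)U^*.$$
Consider the circle $\zeta=e^{-2\varrho+i\vartheta}$, $|\vartheta|\le\pi$. By (2), the spectrum of $e^{-L}$ lies in $[0,e^{-4\varrho}]\cup[e^{-\varrho/2},1]$. Its distance from $\zeta$ is therefore at least a constant times $\varrho+|\vartheta|$. The identity
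$$(\zeta-T_0)^{-1}=U(\zeta-e^{-L})^{-1}U^*+\zeta^{-1}(1-\pi_0)$$
and Lemma 3(3) give $\|(\zeta-T_0)^{-1}\|_{\mathcal L(\mathcal W^s)}\lesssim(\varrho+|\vartheta|)^{-1}$.

For small $\eta$, Theorem 2 and a Neumann series show that $\zeta-T$ is invertible, with
$$\|(\zeta-T)^{-1}-(\zeta-T_0)^{-1}\|_{\mathcal L(\mathcal W^s)}\lesssim\varepsilon(\varrho+|\vartheta|)^{-2}.$$
The series is the same for each index, so the inverses agree on $\mathcal S$. Define the Riesz projection
$$\Pi=1-\frac1{2\pi i}\oint(\zeta-T)^{-1}d\zeta .$$
Integrating the difference of the resolvents against $\zeta^m$ gives
$$\|T^m(1-\Pi)-T_0^m(1-\Pi_0)\|_{\mathcal L(\mathcal W^s)}\lesssim\eta\,e^{-2\varrho m}\qquad(m\in\mathbb N).$$
Also $\|T_0^m(1-\Pi_0)\|_{\mathcal L(\mathcal W^s)}\lesssim e^{-4\varrho m}$. By (6) and interpolation, $S(t)$ is uniformly bounded on $\mathcal W^s$ for $t\le1$. Therefore
$$\|\Pi-\Pi_0\|_{\mathcal L(\mathcal W^s)}\lesssim\eta,\qquad
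\|S(t)(1-\Pi)\|_{\mathcal L(\mathcal W^s)}\lesssim e^{-2\varrho t}\quad(t\ge0). \tag{10}$$

Let $E=\Pi L^2$. Projections at distance less than $1$ have equal rank, so $\dim E=\dim E_0<\infty$. By density $E=\Pi\mathcal S$. Hence $E\subset\mathcal W^s$ for each index under consideration, and in particular $E\subset\mathcal W^2$.

By Lemma 5, $\Pi^\dagger=\Pi$, and $\Pi$ commutes with $S(t)$ and with the degree. For fixed $b$ and $h$, the operators $\delta$ and $\delta^\dagger$ are sums of monomials of weight at most $1$, so they are continuous from $\mathcal W^2$ to $L^2$. On $\mathcal W^2$ they commute with $T$, hence with $\Pi$. Thus they preserve $E$.

On $\ker\Pi$, the integral $\int_0^\infty e^{tz}S(t)\,dt$ converges for $\operatorname{Re}z<2\varrho$ by (10), and it inverts $P-z$. So the spectrum of $P$ in that half-plane comes entirely from $P|_E$.

**Step 2: the eigenvalues.** The exterior derivative commutes with pull-back from $Q$, and $K_b$ multiplies pulled-back forms by a constant. So (1) gives
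$$\delta\,e^{-\mu}U=e^{-\mu}U\,d_{V,h}.$$
Consequently the map
$$\Phi=\Pi e^{-\mu}U:E_0\to E$$
preserves the degree and satisfies $\delta\Phi=\Phi\,d_{V,h}$.

Since $\mu$ raises the vertical degree, $U^*e^{-\mu}U=1$. Hence, for $\phi\in E_0$,
$$\Phi\phi-U\phi=(\Pi-\Pi_0)e^{-\mu}U\phi.$$
By (10) and $JU=U$, it follows that
$$[\Phi\phi,\Phi\phi]=(1+O(\eta))\|\phi\|^2,\qquad\|\Phi\phi\|^2=(1+O(\eta))\|\phi\|^2. \tag{11}$$
So $\Phi$ is injective. By equality of dimensions it is an isomorphism in each degree, and $[\cdot,\cdot]$ is positive definite on $E$.

Give $E$ this inner product. Then $\delta^\dagger|_E$ is the adjoint of $\delta|_E$. Thus $2P|_E=\delta\delta^\dagger+\delta^\dagger\delta$ is self-adjoint and nonnegative, and in particular diagonalizable.

In a finite-dimensional complex of Hilbert spaces, the nonzero eigenvalues of the Laplacian in degree $\ell$ are the squares of the nonzero singular values of the two differentials adjacent to that degree. Here
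$$\delta|_E=\Phi\,d_{V,h}\,\Phi^{-1},\qquad\|\Phi\|\,\|\Phi^{-1}\|\le1+O(\eta)$$
by (11). By the min-max principle, corresponding singular values of $\delta|_E$ and $d_{V,h}|_{E_0}$ agree up to a factor $1+O(\eta)$. The ranks agree, so the multiplicities of the eigenvalue $0$ agree too. Sorting two lists preserves such termwise bounds, and this proves (b).

In particular, the eigenvalues of $P|_E$ are at most $(1+O(\eta))\varrho/2<\varrho$. With Step 1 this proves (a), apart from the duality.

**Step 3: the semigroup.** Choose a $[\cdot,\cdot]$-orthonormal eigenbasis $(u_j)$ of $E$, with each $u_j$ of pure degree. Put $v_j=Ju_j$, so that $\langle v_i,u_j\rangle=\delta_{ij}$. Since $\Pi^\dagger=\Pi$, we have $\Pi=\sum_j|u_j\rangle\langle v_j|$. The remainder in (c) is therefore $S(t/h^2)(1-\Pi)$, and (10) gives the required bound.

By (11), $\|u_j\|\le2$, which bounds $\|u_j\|_s$ for $s\le0$. For $s>0$ and small $\eta$, Lemma 3(3) and (10) give
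$$\|u_j\|_s\le\|\Pi_0u_j\|_s+\|(\Pi-\Pi_0)u_j\|_s\le O(1)+\tfrac12\|u_j\|_s .$$
Since $u_j\in\mathcal W^s$, we conclude that $\|v_j\|_s=\|u_j\|_s\lesssim1$. This proves (c).

**Step 4: duality and the sign $-$.** The coframes $(f^i,\hat f_i)$ all define the same orientation of $X$. Let $\star$ be the Hodge star of $X$, with its sign in each degree chosen so that $\star(\xi\wedge)\star^{-1}=-(\xi\wedge)^*$ for real covectors $\xi$. Then
$$\star\,d^X\star^{-1}=(d^X)^*,\qquad\star\,\mu\,\star^{-1}=-\mu^*,\qquad\star J=(-1)^nJ\star .$$
The matrix of $\star$ is constant in our coframes, so $\star$ commutes with $K_b$ and $W$. Indicating the potential in the notation, (1) gives
$$\star\,\delta_+(-V)\,\star^{-1}=\delta_-(V)^*.$$
Hence $\Sigma=J\star$ conjugates $\delta_+(-V)$ to $\delta_-(V)^\dagger$, and $\delta_+(-V)^\dagger$ to $\delta_-(V)$. It follows that
$$\Sigma\,B_+(-V)\,\Sigma^{-1}=B_-(V).$$
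The map $\Sigma$ is unitary on every $\mathcal W^s$ and sends degree $2n-\ell$ to degree $\ell$. This proves the duality in (a).

On $Q$, the Hodge star conjugates $L_+(-V)$ in degree $2n-\ell$ to $L_-(V)$ in degree $\ell-n$. Thus the theorem for the sign $-$ and the potential $V$ follows from the theorem for the sign $+$ and the potential $-V$. ∎

## References

- **[B]** J.-M. Bismut, *The hypoelliptic Laplacian on the cotangent bundle*, J. Amer. Math. Soc. 18 (2005), 379–476.
- **[BL]** J.-M. Bismut and G. Lebeau, *The Hypoelliptic Laplacian and Ray–Singer Metrics*, Ann. of Math. Studies 167, Princeton University Press, 2008.
- **[HHS]** F. Hérau, M. Hitrik and J. Sjöstrand, *Tunnel effect and symmetries for Kramers–Fokker–Planck type operators*, J. Inst. Math. Jussieu 10 (2011), 567–634.
- **[HKN]** B. Helffer, M. Klein and F. Nier, *Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach*, Mat. Contemp. 26 (2004), 41–85.
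- **[JR]** S. Junca and M. Rascle, *Strong relaxation of the isothermal Euler system to the heat equation*, Z. Angew. Math. Phys. 53 (2002), 239–264.
- **[NSW]** F. Nier, X. Sang and F. White, *A Grushin problem for Bismut's hypoelliptic Laplacian*, Pure Appl. Anal. 8 (2026), 41–120; arXiv:2405.08389. Statements and numbering refer to the arXiv version.
- **[NSW2]** F. Nier, X. Sang and F. White, *Global subelliptic estimates for geometric Kramers–Fokker–Planck operators on closed manifolds*, arXiv:2402.07511.
- **[RT]** Q. Ren and Z. Tao, *Spectral asymptotics for kinetic Brownian motion on Riemannian manifolds*, arXiv:2212.05394.
- **[S]** S. Shen, *Laplacien hypoelliptique, torsion analytique, et théorème de Cheeger–Müller*, J. Funct. Anal. 270 (2016), 2817–2999.
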